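\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\Sc}{\mathbb S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\f}{\varphi}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\im}{im}

\title{Cohomology of cubic syzygy bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13D02, 14F17, 14M17, 05E45}
\keywords{Homogeneous Vector Bundle, Cohomology, Veronese Syzygies, Matching Complex}

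\begin{document}

\begin{abstract}
Ein, Erman and Lazarsfeld conjectured which entries of the Betti table of a Veronese embedding of $\PP^n$ are nonzero. For the cubic embedding over $\C$ we prove their conjecture for every second row, apart from a number of rows bounded independently of $n$. For all rows we prove it up to a shift by one row. The proof combines a Laplacian on highest weight vectors with a computation in local cohomology. The vanishing extends to all rational homogeneous varieties.
\end{abstract}

\maketitle

\section{Introduction}

The syzygies of a rational homogeneous variety are cohomology groups of homogeneous bundles which are not completely reducible, so that Bott's theorem does not determine them. This was one reason for the quiver methods of Ottaviani and Rubei \cite{OR}, which Boralevi \cite{Bor} carried over to global sections on all $G/P$ of type $ADE$. Such methods turn the cohomology of a given bundle into linear algebra. Deciding which groups vanish in an infinite family is a further problem, even on projective space. Here we study it for the embedding of $\PP^n$ by cubics. The ground field is $\C$.

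Let $\dim V=n+1$ and $S=\Sym V$, and let $H_{p,m}=H_{p,m}(V)$ be the homology of the Koszul complex
\[
\Lambda^{p+1}S_3\otimes S_{m-3}\longrightarrow \Lambda^{p}S_3\otimes S_{m}\longrightarrow \Lambda^{p-1}S_3\otimes S_{m+3}.
\]
Write $m=3q+b$ with $0\le b\le2$. Then $H_{p,m}$ is the group $K_{p,q}(\PP^n,\OO(b);\OO(3))$, which gives column $p$ and row $q$ of the Betti table of $\OO(b)$. For $q\ge1$ it equals $\HH^q(\Lambda^{p+q}\mathcal M(b))$, where $\mathcal M=\ker(S_3\otimes\OO\to\OO(3))$ is the syzygy bundle. It vanishes unless $0\le m\le 2n+2$. Put
\[
D(2Q)=\binom{Q+2}{3}-Q,\quad D(2Q-1)=D(2Q)-Q+1,\quad c_n=\binom{n+3}{3}-n-1.
\]
Ein, Erman and Lazarsfeld \cite[Theorem 1.1]{EEL} proved that, for $0\le m\le 2n+2$,
\begin{equation}\label{range}
H_{p,m}\ne0\qquad\text{if}\qquad D(m)\le p\le c_n-D(2n+2-m).
\end{equation}
They gave such a range for the embedding of every degree $d$ and conjectured that it is optimal, extending a conjecture of Ein and Lazarsfeld \cite{EL}.

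For $d=2$ the whole resolution is known \cite{JPW}. For $d\ge3$, the beginning of the second row of the table of $\OO$ is the subject of a conjecture of Ottaviani and Paoletti \cite{OP}, proved by Vu for $d=3$ and $d=4$ \cite{Vu1,Vu2}. Park \cite{Pa} found the order of growth of the ends of the rows when $n$ is fixed and $d\to\infty$, and Kemeny \cite{Ke} found the length of the linear strand to second order. For cubics and arbitrary $n$ and $m$, the bounds that we know in the literature are linear in $m$: Green \cite{Gr} showed that $H_{p,m}=0$ for $p\le m-3$, and Bruns, Conca and R\"omer \cite{BCR} gained one step. The conjectured bound $D(m)$ is about $m^3/48$.

Our main result reaches this bound exactly.\\

\textbf{Theorem A.} \emph{There is an absolute constant $m_0$ such that the following holds for every $n$ and every even $m$ with $0\le m\le 2n+2$.
\begin{enumerate}
\item If $m\ge m_0$, then $H_{p,m}=0$ for $p<D(m)$.
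\item If $m\le 2n+2-m_0$, then $H_{p,m}=0$ for $p>c_n-D(2n+2-m)$.
\end{enumerate}
When both inequalities on $m$ hold, $H_{p,m}\neq0$ if and only if $p$ lies in the range \eqref{range}.}\\

For the Veronese variety itself this settles all even rows, apart from boundedly many at the top and bottom of the table. We do not obtain the exact answer for odd $m$, and we have not computed $m_0$. The first step of the proof gives a weaker statement for all rows.\\

\textbf{Theorem B.} \emph{If $m\ge3$ and $H_{p,m}\neq0$, then $p\ge m^2(m+2)/48>D(m-3)$.}\\

By duality there is a matching bound at the other end of each row. A change of rings, as in \cite[Section 5]{BCR}, carries both vanishing statements to other homogeneous varieties.\\

\textbf{Theorem C.} \emph{Let $\mathcal L$ be an ample line bundle on $X=G/P$, of any Dynkin type, and let $\mathcal M$ be the kernel of $\HH^0(\mathcal L^3)\otimes\OO_X\to\mathcal L^3$. Let $q\ge1$, $b\ge0$ and $m=3q+b$. Then $\HH^q(\Lambda^{p+q}\mathcal M\otimes\mathcal L^b)=0$ for $0\le p<m^2(m+2)/48$. If $m\ge m_0$ is even, the same holds for $0\le p<D(m)$.}\\

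The proof of Theorem A has three parts. A hyperplane section shows that, in passing from $m$ to $m+2$, the index $p$ grows by at least the first part of some highest weight. Next, the Laplacian of the Koszul complex shows that a highest weight which would make this growth too slow is close to a rectangle. Finally, near that rectangle we bound the homology by an explicit representation, which excludes such weights.

Expressing a Laplacian through Casimir operators goes back to Kostant \cite{Ko}. Dong and Wachs \cite{DW} did this for the matching complex, which corresponds to quadrics. Hermitian estimates of a different kind appear in \cite{Vu2}. For cubics the Laplacian is a Casimir term plus a sum of squares, and we need both.

Section 2 contains two exact sequences and the operator identities. Theorem B is proved in Section 3.1, Theorem A in Sections 3.2--3.4, and Theorem C at the end of Section 3.4. Section 4 gives an application to matching complexes and discusses the limits of the method.

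\section{Preliminaries}

\subsection{Two exact sequences}

Put $W=S_3$ and $C_{p,m}=\Lambda^pW\otimes S_m$, and let $\partial$ be the Koszul differential. Its homology is killed by $W$, so it has finite dimension. We use the duality \cite[Proposition 4.4]{BCR}
\begin{equation}\label{duality}
\dim H_{p,m}(V)=\dim H_{c_n-p,\;2n+2-m}(V).
\end{equation}
The functor $H_{p,m}$ is polynomial of degree $3p+m$. We say that a partition $\lambda$ \emph{occurs in} $H_{p,m}$ if the Schur functor $\Sc_\lambda$ is a summand of it. This can be tested on any $V$ of large dimension.

The first sequence is the usual removal of a vertex from a matching complex; compare \cite{Ra,Vu1}.

\begin{lem}\label{lower}
If $\lambda$ occurs in $H_{p,m}$ and $0\le k\le m$, then some $\mu\subseteq\lambda$ occurs in $H_{p',k}$ with $p'\le p$.
\end{lem}

\begin{proof}
Take the part of degree one in $z$ of the complex for $V\oplus\C z$. It has the subcomplex $zC_{p,m-1}(V)$, with quotient $zS_2\otimes C_{p-1,m}(V)$. Hence a partition obtained by removing a box from $\lambda$ occurs in $H_{p,m-1}$ or in $S_2\otimes H_{p-1,m}$. Repeat until the second index is $k$.
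\end{proof}

\begin{lem}\label{descent}
Let $\dim V\ge2$, $H_{p,m}(V)\ne0$ and $H_{p,m+1}(V)=0$. Let $V'=V/\C x$ with $x\neq0$. Then some $H_{p',m-2}(V')$ contains a nonzero $\Sc_\mu V'$ with $p'+\mu_1\le p$.
\end{lem}

\begin{proof}
Let $P\subset\GL(V)$ be the stabilizer of $\C x$, and let $\overline H$ be the homology of $\Lambda W\otimes S/(x)$. Multiplication by $x$ kills $H_{p,m}(V)$, so the connecting map is a $P$-equivariant surjection
\[
(\C x)^{-1}\otimes\overline H_{p+1,m-2}\longrightarrow H_{p,m}(V).
\]
The subspace $xS_2\subset W$ acts by zero on $S/(x)$. Thus the source has a $P$-stable filtration with quotients
\[
(\C x)^{j}\otimes\Lambda^{j+1}S_2\otimes H_{p-j,m-2}(V'),\qquad j\ge-1.
\]
The smallest step of the filtration on which the surjection is nonzero gives, for some $j$ and some $\Sc_\mu V'\subset H_{p-j,m-2}(V')$, a nonzero $P$-map
\[
(\C x)^j\otimes\Sc_\mu V'\longrightarrow\Hom(\Lambda^{j+1}S_2,H_{p,m}(V)).
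\]
The source is irreducible and has a Borel eigenvector of weight $(j,\mu_1,\mu_2,\dots)$. The target is a finite dimensional $\GL(V)$-module. So this weight is dominant, and $j\ge\mu_1$.
\end{proof}

\subsection{The Laplacian}

Fix a basis $x_1,x_2,\dots$ of $V$. Give $S$ the Hermitian product for which monomials are orthogonal and $\|x^\alpha\|^2=\alpha!$. The adjoint of multiplication by $x_i$ is $x_i^*=\partial/\partial x_i$. We use the same product on every polynomial ring, and the induced one on exterior algebras.

Let $\psi_w$ be the adjoint of exterior multiplication by $w\in W$, and put $\psi_{ijk}=\psi_{x_ix_jx_k}$. On $\Lambda W\otimes S$ we have the operators
\[
\partial=\tfrac16\sum_{i,j,k}\psi_{ijk}x_ix_jx_k,\qquad
v_i=[x_i^*,\partial]=\tfrac12\sum_{j,k}\psi_{ijk}x_jx_k,
\]
\[
u_{ij}=[x_j^*,v_i]=\sum_k\psi_{ijk}x_k,\qquad
E_{kl}=\tfrac12\sum_{i,j}\psi_{ijk}^*\psi_{ijl}.
\]
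Note that $\sum_jx_ju_{ij}=2v_i$ and $\sum_ix_iv_i=3\partial$. The $E_{kl}$ give the action of $\mathfrak{gl}(V)$ on $\Lambda W$. For a set $J$ of indices put
\[
N_J=\sum_{k\in J}x_kx_k^*,\qquad T_J=\sum_{k,l\in J}E_{kl}x_lx_k^*,\qquad u^J_{ij}=\sum_{k\in J}\psi_{ijk}x_k,
\]
and write $T$ for $T_J$ when $J$ contains all indices. Then
\begin{equation}\label{uu}
\tfrac12\sum_{i,j}(u_{ij}^J)^*u^J_{ij}=T_J+\sum_{k\in J}E_{kk}.
\end{equation}
When a unit vector $\f$ is fixed we write $\la F\ra=\la F\f,\f\ra$ for an operator $F$, and
\[
m_k=\|x_k^*\f\|^2,\qquad m_{>r}=\sum_{k>r}m_k,\qquad M_{ij}=\|u_{ij}\f\|^2.
\]

\begin{lem}\label{casimir}
Let $\f\in C_{p,m}$ be a unit highest weight vector of weight $\lambda$, and let $J$ be an interval of indices beginning with $a$. Then
\begin{align*}
\sum_l\la E_{kl}x_lx_k^*\ra&=m_k(\lambda_k-k+1-m)-m_{>k},\\
\la T_J\ra&=\sum_{k\in J}m_k\bigl(\lambda_k-2(k-a)\bigr)-\la N_J^2\ra.
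\end{align*}
In particular $T\le m(\lambda_1-m)$ on the isotypical component of type $\lambda$. The same holds with any polynomial representation in place of $\Lambda^pW$.
\end{lem}

\begin{proof}
The action on the tensor product is $G_{kl}=E_{kl}+x_kx_l^*$. We have $G_{kl}^*=G_{lk}$, and $G_{kl}\f=0$ for $k<l$. Hence $\la G_{kl}x_lx_k^*\ra$ is $0$ for $k>l$, is $\lambda_km_k$ for $k=l$, and is $\la[G_{kl},x_lx_k^*]\ra=m_k-m_l$ for $k<l$. Both formulas follow by subtracting
\[
\sum_{l\in J}x_kx_l^*x_lx_k^*=(N_J+|J|-1)x_kx_k^*\qquad(k\in J),
\]
with $J$ the set of all indices for the first one. Finally $T$ is self-adjoint and commutes with $\GL(V)$, so its eigenvalues are attained on highest weight vectors.
\end{proof}

Let $w$ run over the monomials of $W$, scaled to have norm one. For an operator $y=\sum_w\psi_wg_w$, with polynomials $g_w$ of degree at most three, let $y_i$, $y_{ij}$, $y_{ijk}$ be obtained by differentiating the $g_w$.

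\begin{lem}\label{anti}
For two such operators $y=\sum\psi_wg_w$ and $z=\sum\psi_wf_w$,
\[
yz^*+z^*y=\sum_wg_wf_w^*+\sum_iz_i^*y_i-\tfrac12\sum_{i,j}z_{ij}^*y_{ij}+\tfrac16\sum_{i,j,k}z_{ijk}^*y_{ijk}.
\]
\end{lem}

\begin{proof}
The left side equals $\sum g_wf_w^*+\sum\psi_w^*\psi_{w'}[f_w^*,g_{w'}]$. Now use Leibniz's rule in the form $gf^*=\sum_{r\ge0}\frac{(-1)^r}{r!}\sum_{i_1,\dots,i_r}f_{i_1\dots i_r}^*g_{i_1\dots i_r}$.
\end{proof}

Put $\Delta=\partial\partial^*+\partial^*\partial$. The space $\ker\Delta=\ker\partial\cap\ker\partial^*$ of \emph{harmonic} vectors in $C_{p,m}$ is isomorphic to $H_{p,m}$ as a representation.

\begin{prop}\label{laplace}
On $C_{p,m}$ we have
\begin{equation}\label{lap}
\Delta=\binom m3-2p-T+\sum_iv_i^*v_i.
\end{equation}
If $\f\in C_{p,m}$ is a harmonic unit highest weight vector of weight $\lambda$, then for every $r$
\begin{equation}\label{weighted}
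\left(\binom{m-1}2+m-\lambda_1\right)(m-m_{>r})\le\sum_{i\le r}\sum_jM_{ij}+\Bigl|\sum_i\sum_{j\le r}\la x_ju_{ij}\f,v_i\f\ra\Bigr|.
\end{equation}
\end{prop}

\begin{proof}
Lemma \ref{anti} with $y=z=\partial$ gives $\Delta=\binom m3+\sum v_i^*v_i-\frac12\sum u_{ij}^*u_{ij}+p$. By \eqref{uu}, $\frac12\sum u_{ij}^*u_{ij}=T+3p$. This proves \eqref{lap}.

Next let $\theta_i=1$ for $i\le r$ and $\theta_i=0$ otherwise. Take $y=\partial$ and $z=\sum_j\theta_jx_jv_j$. Then
\[
z_i=\theta_iv_i+\sum_j\theta_jx_ju_{ij},\qquad z_{ij}=(\theta_i+\theta_j)u_{ij}+\sum_k\theta_k\psi_{ijk}x_k,
\]
and $z_{ijk}=(\theta_i+\theta_j+\theta_k)\psi_{ijk}$. Since $\la\partial z^*+z^*\partial\ra=0$, Lemma \ref{anti} gives
\begin{multline*}
\binom{m-1}2\sum_{k\le r}m_k+\sum_{i\le r}\|v_i\f\|^2+\sum_i\sum_{j\le r}\la v_i\f,x_ju_{ij}\f\ra\\
=\sum_{i\le r}\sum_jM_{ij}+\sum_{k\le r}\sum_l\la E_{kl}x_lx_k^*\ra.
\end{multline*}
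The last sum is at most $(\lambda_1-m)\sum_{k\le r}m_k$, by Lemma \ref{casimir}.
\end{proof}

\section{Computing the beginning of a row}

\subsection{A first bound}

\begin{proof}[Proof of Theorem B]
If $\mu$ occurs in $H_{p',k}$, then \eqref{lap} and Lemma \ref{casimir} give
\begin{equation}\label{crude}
\binom k3\le2p'+k(\mu_1-k).
\end{equation}
Put $F(m)=m^2(m+2)/48$. We use induction on $\dim V$. In dimension one there is no homology for $m\ge3$. As $F$ is increasing, we may take $m$ maximal with $H_{p,m}(V)\ne0$. Let $k=m-2$, and take $p'$ and $\mu$ from Lemma \ref{descent}. If $k=1$, then $p\ge\mu_1\ge1>F(3)$. If $k\ge2$, then \eqref{crude} and induction give
\[
p\ge p'+\mu_1\ge\frac{k-2}k\,p'+\frac{(k+1)(k+2)}6\ge\frac{k-2}kF(k)+\frac{(k+1)(k+2)}6=F(m).
\]
Finally, $48D(m-3)$ equals $m^3-52m+144$ for even $m$, and $m^3-3m^2-25m+75$ for odd $m$. Both are less than $48F(m)$.
\end{proof}

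From now on $m=2Q$, and
\[
D=D(2Q),\qquad L=\frac{Q(Q+3)}2,\qquad s=p-D.
\]
We will use the identities
\begin{equation}\label{numbers}
D(2Q+2)=D+L,\qquad 3D+2Q=QL,\qquad\binom{2Q}3-2D=Q(Q-1)(Q-2).
\end{equation}
In view of Lemma \ref{descent}, the weights to be excluded are the following.

\begin{defn}
A partition $\lambda$ occurring in $H_{p,2Q}$ is \emph{critical} if $\lambda_1\le L$ and $p+\lambda_1<D+L$. Its \emph{tail} is $\sum_{k>Q}\lambda_k$.
\end{defn}

All asymptotic statements refer to $Q\to\infty$. All implied constants, including those in the symbol $\lesssim$, are absolute. In particular they do not depend on $\dim V$.

\subsection{Weights with a short tail}

\begin{prop}\label{short}
Let $Q$ be sufficiently large. Let $V=A\oplus Z$ and $Z=Z'\oplus Z''$, with $\dim A=Q$ and $b=\dim Z'\le Q^{1/4}$. Suppose that $\Sc_\alpha A\otimes\Sc_\beta Z''$ occurs in the part of $H_{p,2Q}(V)$ of degree $t\le2Q^{5/4}$ in $Z$, and that $\beta_1<Q$. Then $s\ge0$, and $\Sc_\alpha A\otimes\Sc_\beta Z''$ occurs in
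\begin{equation}\label{model}
(\det A)^L\otimes\Sym(A^*\otimes Z)\otimes\Lambda^s(W/\Sym^3A).
\end{equation}
\end{prop}

\begin{proof}
Choose the basis of $V$ compatibly with the decomposition.

\underline{Step 1:} we change the complex. The only nonzero local cohomology module of $S$ with respect to the ideal $(A)$ is
\[
\mathcal N=\HH^Q_{(A)}(S)=(\det A)^{-1}\otimes(\Sym A)^\vee\otimes\Sym Z,
\]
where $\vee$ is the graded dual. The homology of $\Lambda W\otimes S$ has finite length, so the two hypercohomology spectral sequences give an equivariant isomorphism $H_p(\Lambda W\otimes S)\simeq H_{p+Q}(\Lambda W\otimes\mathcal N)$. Up to the factor $\det A$, the graded dual of $\Lambda W\otimes\mathcal N$ is
\[
\CC=\Lambda W^*\otimes\Sym A\otimes\Sym Z^*,\qquad\delta=\sum_w(w^\vee\wedge\cdot)\otimes w.
\]
Here $w^\vee$ is the dual monomial basis, $A$ acts by multiplication, and $Z$ acts by differentiation. Let $\mu$ and $\nu$ denote the degrees in $\Sym A$ and $\Sym Z^*$. Then $H_{p,2Q}(V)^*\otimes(\det A)^{-1}$ is the cohomology of $\CC$ in exterior degree $p+Q$ with $\mu=\nu$. We keep only the summand of $\CC$ that has total degree $t$ in $Z^*$ and is isotypical of type $\Sc_\beta Z''^*$.

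Restricting the sum that defines $\delta$ to a set of monomials gives another differential. If such a set is divided in two, the differential is a sum $\delta_a+\delta_b$, and there is a spectral sequence from $H(H(\delta_a),\delta_b)$ to $H(\delta_a+\delta_b)$. We use the following sets:
\begin{itemize}
\item the monomials of $W_i=\Sym^{3-i}A\otimes\Sym^iZ$, giving $\delta_i$;
\item the monomials $x^2z$, for basis vectors $x\in A$ and $z\in Z''$, giving $\delta_{\rm sq}$;
\item the $b$ cubes of the basis vectors of $Z'$, giving $\delta_{\rm cu}$.
\end{itemize}

\underline{Step 2:} we prove two vanishing statements.
\begin{itemize}
\item[(a)] $H(\delta_{\rm sq})$ vanishes in positive degree in $\Sym Z''^*$.
\item[(b)] $H(\delta_1)$ vanishes when $\nu>0$ and $\mu\le2b+3$.
\end{itemize}
Consider a differential $d=\sum_{i,g}\chi_{ig}^*\,g\,\zeta_i^*$. Here the $\zeta_i$ are variables, the $g$ are orthonormal monomials in other variables, and the $\chi_{ig}^*$ are exterior multiplications by orthonormal vectors. In degree $\nu$ in the $\zeta_i$, the commutation rules give
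\[
dd^*+d^*d=\nu\sum_gg^*g+\sum_{i,g,f}\chi_{ig}^*\chi_{if}\,gf^*-R,\qquad R=\sum_{i,j,g,f}\chi_{ig}^*\chi_{jf}[f^*,g]\,\zeta_j\zeta_i^*.
\]
The middle sum is positive semidefinite.

For (a), note that $\Sym A$ is free over the polynomial ring in the $Q$ squares $x^2$. We may work over that ring, with its variables as the $g$, and omit the tensor factors of $\CC$ on which $\delta_{\rm sq}$ does not act. These factors are polynomial in $Z''^*$, so only types contained in $\beta$ remain. Now $\sum g^*g\ge Q$, and $R$ is the operator $T$ for $\GL(Z''^*)$. By Lemma \ref{casimir} the Laplacian is at least $\nu(Q-\beta_1)$, which proves (a).

For (b), let $g$ run over the normalized quadratic monomials of $\Sym A$, and let $x_a$ be the variables of $A$. Then $\sum g^*g\ge\binom{Q+1}2$ and $[f^*,g]=\la g,f\ra+\sum_ag_af_a^*$, where $g_a=\partial g/\partial x_a$. Let $\kappa_{\sigma i}$ run over the operators $\chi_{ig}$ (for $\sigma=g$) and $\sum_g\chi_{ig}g_a^*$ (for $\sigma=a$). For any homogeneous vector $c$, Cauchy--Schwarz gives
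\[
\la Rc,c\ra=\sum_{\sigma,i,j}\la\kappa_{\sigma j}\zeta_i^*c,\kappa_{\sigma i}\zeta_j^*c\ra\le\sum_{\sigma,i,j}\|\kappa_{\sigma i}\zeta_j^*c\|^2=\nu\sum_{\sigma,i}\|\kappa_{\sigma i}c\|^2.
\]
The terms with $\sigma=g$ count exterior factors and contribute at most $t\|c\|^2$ to the last sum. The others contribute $\sum_{a,e}\la F_{ae}x_e^*c,x_a^*c\ra$, where the $F_{ae}$ are the generators of $\mathfrak{gl}_Q$ acting on $\Lambda(Z^*\otimes\Sym^2\C^Q)$. The part of this representation in use is polynomial of degree at most $2t$. On $\Sc_\rho\C^Q\otimes(\C^Q)^*$ the matrix $(F_{ae})$ is half a difference of Casimir operators, with eigenvalue $\rho_j+Q-j$ on the summand obtained by lowering $\rho_j$. So this contribution is at most $(Q+2t)\mu\|c\|^2$. The Laplacian is therefore at least
\[
\nu\left(\binom{Q+1}2-t-\mu(Q+2t)\right).
\]
For $\mu\le2b+3$ the subtracted terms are $O(Q^{3/2})$, which proves (b).

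\underline{Step 3:} we reduce to $\nu=0$. Put $\delta'=\delta_1+\delta_{\rm cu}$. Let $\overline\CC$ be the part of $\CC$ with $\nu=0$, taken modulo $\im\delta_1$. Since $\delta_1$ vanishes for $\nu=0$ and $\delta_{\rm cu}$ vanishes for $\nu<3$, there is a natural map $\overline\CC\to H(\delta')$. It commutes with $\delta_0$.

Let $j\le b$ count the exterior factors dual to cubes of $Z'$. The differential $\delta'$ raises $\mu+2j$ by two. By (b), $H(\delta_1)=\overline\CC$ in the degrees $\mu+2j\le2b+3$, and these classes are represented by $\delta'$-cocycles. So $\overline\CC\simeq H(\delta')$ in these degrees. They include all of $\overline\CC$ with $\mu\le3$.

They also include all of $H(\delta')$ with $\mu=\nu$. Indeed, the cubes form a regular sequence, so $H(\delta_{\rm cu})$ has $j=0$ and degree at most $2b$ in $\Sym Z'^*$. By (a) and the K\"unneth formula, $H(\delta_{\rm sq}+\delta_{\rm cu})$ has $j=0$ and $\nu\le2b$. Hence $H(\delta')$ vanishes when $\mu=\nu$ and $\mu+2j>2b$.

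Now pass from $\delta'$ to $\delta'+\delta_0$, and then to $\delta$. These two spectral sequences are equivariant for $\GL(A)\times\GL(Z'')$. They show that the cohomology of $\CC$ with $\mu=\nu$ is a subquotient of
\[
\mathcal K=\{c\in\Lambda W^*:\ \delta_0c\in\im\delta_1\}.
\]

\underline{Step 4:} we bound $\mathcal K$. Identify $\Lambda W_0^*$ with $\det W_0^*\otimes\Lambda W_0$, so that $\delta_0$ becomes the Koszul differential $\partial$ of $A$, up to sign. Then
\[
\mathcal K=\det W_0^*\otimes\Lambda(W_2\oplus W_3)^*\otimes\bigoplus_{h,k}\mathcal K_{h,k},\qquad\mathcal K_{h,k}\subset\Lambda^hW_0\otimes\Lambda^kW_1^*,
\]
and only $k\le t$ matters. Evaluate $c\in\mathcal K_{h,k}$ on $g_1z_1,\dots,g_kz_k$, with $g_i\in\Sym^2A$ and $z_i\in Z$. We get $c(g,z)\in\Lambda^hW_0$, linear in each $g_i$ and each $z_i$. Let $I_g$ be the image of
\[
\phi_g:A^{\oplus k}\to W_0,\qquad(a_i)\mapsto\sum a_ig_i.
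\]
The condition $\delta_0c\in\im\delta_1$ implies $\partial c(g,z)\in\Lambda^{h-1}W_0\otimes I_g$. So $c(g,z)$ is killed by contraction with every functional that vanishes on $I_g$, that is, $c(g,z)\in\Lambda^hI_g$.

The set of $g$ for which $\phi_g$ is not injective has codimension at least two. To see this we use the theorem of Hochster and Laksov \cite{HL}: for general forms of a given degree, multiplication by linear forms has maximal rank. Since $(k+1)Q\le\dim W_0$, it shows that $k+1$ general quadrics have no linear syzygy. If the set contained a hypersurface, its equation would involve some $g_i$. Choose the other quadrics general and let $g_i$ vary in a general two-dimensional subspace. The equation vanishes at a nonzero point of that subspace, which gives a linear syzygy of $k+1$ general quadrics.

Away from this set, $c(g,z)=(\Lambda^h\phi_g)\tilde c(g,z)$ for a unique regular function $\tilde c$, and $\tilde c$ extends to a polynomial. Its component in $\Lambda^{h_1}A\otimes\dots\otimes\Lambda^{h_k}A$ has degree $1-h_i$ in $g_i$. So every $h_i$ is $0$ or $1$, and $c(g,z)$ is a sum of terms
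\[
\prod_{i\notin J}f_i(g_iz_i)\cdot\bigwedge_{i\in J}\ell_i(z_i)\,a_ig_i,\qquad|J|=h,\ f_i\in W_1^*,\ \ell_i\in Z^*,\ a_i\in A.
\]
A pair $a\otimes\ell$ defines the element $gz\mapsto\ell(z)ag$ of $W_0\otimes W_1^*$, and these elements commute in $\Lambda(W_0\oplus W_1^*)$. Alternating over the $k$ arguments, we find that $\mathcal K_{h,k}$ lies in the image of the product map from $\Sym^h(A\otimes Z^*)\otimes\Lambda^{k-h}W_1^*$.

If $k'$ is the exterior degree in $(W_2\oplus W_3)^*$, then $p+Q=\dim W_0-h+k+k'$. This says $s=(k-h)+k'\ge0$. Since $\det W_0=(\det A)^{L+1}$, dualizing gives \eqref{model}.
\end{proof}

\subsection{Critical weights have a short tail}

\begin{prop}\label{flat}
A critical partition $\lambda$ satisfies $s<L-\lambda_1=O(\log Q)$, and its tail is $O(Q\log^4Q)$.
\end{prop}

\begin{proof}
Take $V$ of large dimension and a harmonic unit highest weight vector $\f\in C_{p,m}$ of weight $\lambda$. Put $K=\lceil\log Q\rceil$ and
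\[
\gamma_k=L-\lambda_k,\qquad\Gamma=\sum_km_k\gamma_k,\qquad U=\sum_i\|v_i\f\|^2.
\]
The $\gamma_k$ are nonnegative and nondecreasing, and $s<\gamma_1$.

\underline{Step 1:} the basic identity. By \eqref{lap}, Lemma \ref{casimir} and \eqref{numbers},
\begin{equation}\label{basic}
U+\Gamma+2\sum_{r\ge1}m_{>r}=2s+2Q(Q-1).
\end{equation}
As $\Gamma\ge2Q\gamma_1\ge2Q(s+1)$, this gives $s<Q$, and then $U\le2Q^2$. We also have $|\lambda|=QL+3s$. By \eqref{uu} and \eqref{lap},
\begin{equation}\label{total}
\tfrac12\sum_{i,j}M_{ij}=\la T\ra+3p=\binom m3+p+U=O(Q^3).
\end{equation}

\underline{Step 2:} estimates for the indices beyond $r$. For $r\le2Q$ put
\[
t_r=\sum_{k>r}\lambda_k,\qquad X_r=\sum_{i\le r<j}M_{ij},\qquad Y_r=\sum_{i,j>r}M_{ij}.
\]
We claim that
\begin{equation}\label{XY}
X_r\lesssim U+Q^2m_{>r}+\sqrt{Ut_r},\qquad Y_r\lesssim U+Q^2m_{>r}+\sqrt{QUX_r}.
\end{equation}
Write $u'_{ij}=\sum_{k>r}\psi_{ijk}x_k$. By \eqref{uu} and Lemma \ref{casimir},
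\begin{equation}\label{uprime}
\sum_{i,j}\|u'_{ij}\f\|^2\le2(Lm_{>r}+t_r).
\end{equation}
For $c=1,2$ consider
\[
y_i^{(c)}=\sum_{j\le r<k}\psi_{ijk}x_jx_k+\frac c2\sum_{j,k>r}\psi_{ijk}x_jx_k,\qquad\text{so that}\quad y_i^{(2)}=\sum_{j>r}x_ju_{ij}.
\]
Bound $\|y_i^{(c)}\f\|^2$ by the anticommutator of Lemma \ref{anti}. The coefficients $g_w$ are bounded multiples of distinct quadratic monomials, each involving a variable of index greater than $r$. So the first term contributes $O(Qm_{>r})$. The derivative of $y_i^{(c)}$ in $x_j$ is $u'_{ij}$ for $j\le r$, and $u_{ij}+(c-1)u'_{ij}$ for $j>r$. The third term is nonpositive and the fourth is zero. For $r'\le2Q$ we obtain
\begin{equation}\label{pauli}
\sum_{i\le r'}\|y_i^{(c)}\f\|^2\lesssim Q^2m_{>r}+t_r+\sum_{i\le r',\,j>r}M_{ij}.
\end{equation}

Next apply \eqref{lap} to $x_j^*\f\in C_{p,m-1}$. We have $\partial^*x_j^*\f=0$ and $\partial x_j^*\f=-v_j\f$. This vector lies in a quotient of $V^*\otimes\Sc_\lambda V$, where $T\le(m-1)(L-m+1)$. Since $p<D+Q$, the number $2p+(m-1)(L-m+1)-\binom{m-1}3$ is at most $O(Q^2)$. Hence
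\begin{equation}\label{w}
\sum_{j>r}\sum_i\|v_ix_j^*\f\|^2\lesssim U+Q^2m_{>r}.
\end{equation}
The relation $u_{ij}=x_j^*v_i-v_ix_j^*$ gives
\[
M_{ij}=\la x_ju_{ij}\f,v_i\f\ra-\la u_{ij}\f,v_ix_j^*\f\ra.
\]
Sum this over $i\le r<j$. By \eqref{pauli} and \eqref{w},
\[
X_r\lesssim\sqrt{U(Q^2m_{>r}+t_r+X_r)}+\sqrt{X_r(U+Q^2m_{>r})},
\]
which implies the first half of \eqref{XY}. For the second half, note that $\sum_{i,j}\|x_j^*v_i\f\|^2=(m+2)U$. Thus for $r\le r'$,
\begin{equation}\label{far}
\Bigl|\sum_{i>r'}\sum_{j\le r}\la x_ju_{ij}\f,v_i\f\ra\Bigr|\le\sqrt{(m+2)UX_{r'}}.
\end{equation}
Now sum the formula for $M_{ij}$ over $i,j>r$, using $\sum_{j>r}x_ju_{ij}=2v_i-\sum_{j\le r}x_ju_{ij}$. We get
\[
Y_r\lesssim U+\sqrt{QUX_r}+\sqrt{Y_r(U+Q^2m_{>r})},
\]
and \eqref{XY} follows.

\underline{Step 3:} the sum $m_1+\dots+m_r$ is at most about $2r$. Put $e=(U+\Gamma)/Q$ and $r'=Q+K$. Since $\lambda_{r'+1}\le(QL+3Q)/(r'+1)$, we have $\gamma_{r'+1}\gtrsim KQ$. So $m_{>r'}\lesssim e/K$. As $t_{r'}=O(Q^3)$, \eqref{XY} gives
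\[
X_{r'}\lesssim Q^2(e/K+\sqrt e).
\]
We estimate the right side of \eqref{weighted} for $r\le Q$. Lemma \ref{anti} applied to $u_{ij}$ gives
\[
M_{ij}\le(1+\delta_{ij})(m+m_i+m_j)+\sum_k\la\psi_{ijk}^*\psi_{ijk}\ra,
\]
where $\delta_{ij}$ is the Kronecker symbol. Since $\la E_{ii}\ra\le L$, it follows that
\[
\sum_{i\le r}\sum_jM_{ij}\le mrr'+2Lr+O(Q^2)+X_{r'}=3Q^2r+O(KQ^2)+X_{r'}.
\]
In the last term of \eqref{weighted}, treat the indices $i>r'$ by \eqref{far}. For $i\le r'$ write $\sum_{j\le r}x_ju_{ij}=2v_i-y_i^{(2)}$. The right side of \eqref{pauli} is $O(Q^3)$ by \eqref{total}. So this term is
\[
\lesssim U+\sqrt{Q^3U}+\sqrt{QUX_{r'}}\lesssim Q^2(1+e^{3/4}+e/\sqrt K).
\]
The first factor on the left of \eqref{weighted} is at least $\frac32Q^2-O(Q)$. Therefore
\begin{equation}\label{capacity}
m_{>r}\ge2(Q-r)-O(K+e^{3/4}+e/\sqrt K)\qquad(0\le r\le Q).
\end{equation}
Insert this in \eqref{basic}. The main terms cancel, because $2\sum_{r=1}^Q2(Q-r)=2Q(Q-1)$. What remains is $e\lesssim K+e^{3/4}+e/\sqrt K$. Since $K\to\infty$, we conclude that $e=O(K)$. Thus
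\[
U+\Gamma=O(KQ),
\]
the error in \eqref{capacity} is $O(K)$, and $\gamma_1\le\Gamma/m=O(K)$. This is the first assertion.

We have $\gamma_{k+1}m_{>k}\le\Gamma$. By \eqref{capacity}, $\gamma_{k+1}\lesssim KQ/(Q-k)$ whenever $Q-k$ exceeds a fixed multiple of $K$. From now on let $r\le Q$ be the largest index with $\gamma_r\le K^3Q$. Then $Q-r=O(K)$ and $\sum_{k\le r}\gamma_k=O(K^4Q)$. So
\begin{equation}\label{tail}
t_r\le(Q-r)L+O(K^4Q).
\end{equation}
It remains to prove that $r=Q$.

\underline{Step 4:} the last rows. Suppose that $r<Q$. Then $m_{>r}\le\Gamma/(K^3Q)=O(K^{-2})$ and $t_r=O(KQ^2)$. By \eqref{XY}, $X_r=O(Q^2/K^2)$ and $Y_r=o(Q^2)$.

Let $J=\{1,\dots,r\}$. For $i,j\in J$, define $\bar\partial$, $\bar v_i$, $\bar u_{ij}$ as $\partial$, $v_i$, $u_{ij}$, with all summation indices in $J$. Let $\bar p\le p$ be the expectation of the number of exterior factors involving only $x_1,\dots,x_r$. We bound
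\[
\overline M=\sum_{i,j\in J}\|\bar u_{ij}\f\|^2
\]
from both sides.

By Lemma \ref{casimir}, $\la T_J\ra\ge\la T\ra-Lm_{>r}$. With \eqref{uu} and \eqref{total} this gives
\[
\tfrac12\sum_{i,j}\|u^J_{ij}\f\|^2\ge\binom m3+p-t_r-o(Q^2).
\]
Since $u^J_{ij}=u_{ij}-u'_{ij}$, the pairs $(i,j)\notin J\times J$ contribute at most $2X_r+Y_r+2(Lm_{>r}+t_r)$ to the left side, by \eqref{uprime}. Hence
\begin{equation}\label{below}
\tfrac12\overline M\ge\binom m3+p-3t_r-o(Q^2).
\end{equation}

For the upper bound, all indices are in $J$. Put
\[
\eta_{ij}=\bar u_{ij}^*\f,\qquad\omega_i=\bar v_i^*\f,\qquad\xi=\bar\partial^*\f,\qquad\Omega=\sum_i\|\omega_i\|^2.
\]
As $\bar v_i=v_i-y_i^{(1)}$, \eqref{pauli} shows that $\overline U=\sum_i\|\bar v_i\f\|^2$ is $o(Q^3)$. Apply Lemma \ref{anti} to $\bar u_{ij}$, to $\bar v_i$ and to $\bar\partial$, and sum over the indices:
\begin{align}
\overline M+\sum_{i,j}\|\eta_{ij}\|^2&=(r+1)(r+2)\la N_J\ra+6\bar p,\label{one}\\
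\overline U+\Omega&=(r+2)\Bigl\la\binom{N_J}2\Bigr\ra+\overline M-3\bar p,\label{two}\\
\|\xi\|^2&\le\binom m3+\overline U+\bar p=O(Q^3).\notag
\end{align}
We have $\la\binom{N_J}2\ra\ge\binom m2-m\,m_{>r}$ and $p\le(\frac16+o(1))Q^3$. So \eqref{below} and \eqref{two} give
\[
\Omega\ge2Q^3+2\binom m3-p-o(Q^3)\ge\bigl(\tfrac92-o(1)\bigr)Q^3.
\]
Now $\sum_jx_j^*\eta_{ij}=2\omega_i$ and $\sum_ix_i^*\omega_i=3\xi$. The vectors $\tau_{ij}=x_j\omega_i+x_i\omega_j$ therefore satisfy
\[
\sum_{i,j}\la\tau_{ij},\eta_{ij}\ra=4\Omega,\qquad\sum_{i,j}\|\tau_{ij}\|^2\le2(r+m-1)\Omega+18\|\xi\|^2.
\]
By Cauchy--Schwarz,
\[
\sum_{i,j}\|\eta_{ij}\|^2\ge\frac{16\,\Omega^2}{6Q\,\Omega+O(Q^3)}\ge(12-o(1))Q^2.
\]
Then \eqref{one} yields $\frac12\overline M\le Qr^2-3Q^2+3p+o(Q^2)$.

Compare this with \eqref{below}. By \eqref{numbers} and $s<Q$ we have $\binom m3-2p\ge Q^3-3Q^2$. Using \eqref{tail}, we find
\[
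Q(Q+r)(Q-r)\le3t_r+o(Q^2)\le\tfrac32Q^2(Q-r)+o(Q^2).
\]
The left side is $(2-o(1))Q^2(Q-r)$, and $Q-r\ge1$. This is impossible for large $Q$. Hence $r=Q$, and \eqref{tail} is the second assertion.
\end{proof}

\subsection{The general case}

\begin{thm}\label{nocritical}
For $Q$ sufficiently large there is no critical partition.
\end{thm}

\begin{proof}
Let $\lambda$ be critical. By Proposition \ref{flat} its tail $t$ is at most $Q^{5/4}$. Let $b\le Q^{1/4}$ be the number of $k>Q$ with $\lambda_k\ge Q$, and put
\[
\alpha=(\lambda_1,\dots,\lambda_Q),\qquad\beta=(\lambda_{Q+b+1},\lambda_{Q+b+2},\dots).
\]
Take $V=A\oplus Z'\oplus Z''$ as in Proposition \ref{short}, with $Z''$ of large dimension. The highest weight vector of $\Sc_\lambda V$ generates $\Sc_\alpha A\otimes\Sc_\beta Z''$, so this module occurs in \eqref{model} and $s\ge0$. Since $\lambda$ is critical, it follows that $\lambda_1<L$.

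By Cauchy's formula, \eqref{model} is the sum of the modules
\[
\Sc_{(L-\kappa_Q,\dots,L-\kappa_1)}A\otimes\Sc_\kappa Z\otimes\Lambda^s(W/\Sym^3A),
\]
over the partitions $\kappa$ with at most $Q$ rows. The last factor is polynomial of degree $3s$. For a summand containing $\Sc_\alpha A\otimes\Sc_\beta Z''$ we thus have $L-\kappa_Q\le\alpha_1<L$, so $\kappa$ has exactly $Q$ rows. Every $\GL(Z'')$-type in $\Sc_\kappa Z$ then has at least $Q-b$ rows, and so does $\beta$.

Let $\tilde\alpha=(\lambda_1-1,\dots,\lambda_Q-1)$, and let $\tilde\beta$ be $\beta$ followed by $Q$ parts equal to $1$. The Littlewood--Richardson coefficient of $\lambda$ in the product of $\tilde\alpha$ and $(\lambda_{Q+1},\lambda_{Q+2},\dots,1^Q)$ is $1$. Indeed, the latter partition has the same first column as $\lambda$, and once that column is deleted from both, the rows of the two factors are exactly the rows of what is left of $\lambda$. Hence $\Sc_{\tilde\alpha}A\otimes\Sc_{\tilde\beta}Z''$ occurs in $\Sc_\lambda V$, in degree $t+Q$ in $Z$. By Proposition \ref{short} it also occurs in \eqref{model}.

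But $\tilde\beta$ has at least $2Q-b$ rows, while every $\GL(Z'')$-type in \eqref{model} has at most $Q+3s$ rows. Since $s=O(\log Q)$, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\pi(Q)$ be the least $p$ for which the functor $H_{p,2Q}$ is nonzero, and put $s_Q=\pi(Q)-D(2Q)$. By \eqref{range}, $s_Q\le0$.

Let $p=\pi(Q+1)$, choose $V$ with $H_{p,2Q+2}(V)\ne0$, and let $m'\ge2Q+2$ be maximal with $H_{p,m'}(V)\ne0$. Apply Lemma \ref{descent} and then Lemma \ref{lower}. We get a partition $\lambda$ occurring in some $H_{p',2Q}$, with $p'+\lambda_1\le\pi(Q+1)$. For $Q$ large it is not critical. So either $p'+\lambda_1\ge D+L=D(2Q+2)$, or $\lambda_1\ge L+1$. Since $p'\ge\pi(Q)$, in both cases
\[
s_{Q+1}\ge\min(0,\,s_Q+1).
\]
Thus $s_Q=0$ for all sufficiently large $Q$. This is (1), and (2) follows from \eqref{duality}.
\end{proof}

\begin{proof}[Proof of Theorem C]
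Let $R=\bigoplus_k\HH^0(\mathcal L^k)$ and $V=R_1$. Nonnegative powers of $\mathcal L$ have no higher cohomology. So the group in question is the Koszul homology of $R$ with respect to $R_3$, at the term $\Lambda^pR_3\otimes R_m$. This is a direct summand of the homology of $\Lambda W\otimes R$ at $\Lambda^pW\otimes R_m$.

The algebra $R$ is Koszul \cite{IM}, so the $i$-th module in its minimal resolution over $S$ is a sum of modules $S(-j)$ with $j\le2i$ (see \cite{ACI}). The homology in question is therefore a subquotient of a sum of groups $H_{p-i,\,m+3i-j}(V)$ with $i\ge0$ and $3i-j\ge0$. These vanish by Lemma \ref{lower} and Theorems A and B.
\end{proof}

\section{Remarks and examples}

\begin{ex}
Let $M_3(N)$ be the simplicial complex whose faces are the collections of disjoint triples in a set of $N$ elements. For $N=3p+m$, the weight space $(1,\dots,1)$ of $H_{p,m}(\C^N)$ is $\widetilde H_{p-1}(M_3(N);\C)$; see \cite{KRW}. This weight space is nonzero in every Schur functor of degree $N$. So Theorem A and \eqref{range} give, for even $m\ge m_0$,
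\[
\widetilde H_{p-1}(M_3(3p+m);\mathbb Q)\ne0\quad\Longleftrightarrow\quad p\ge\frac{m(m-2)(m+8)}{48}.
\]
\end{ex}

\begin{ex}
The rectangle behind Section 3 is $(L^Q)$. If $\dim V=Q$, then \eqref{duality} shows that $H_{D,2Q}(V)$ is one-dimensional, so it is $(\det V)^L$. Its harmonic vector has $m_k=2$ for all $k$ by symmetry, and \eqref{basic} gives $U=\Gamma=0$. Thus \eqref{capacity} holds with no error term. Proposition \ref{flat} says that a critical partition would have to be close to this one.
\end{ex}

\begin{rem}
The parity of $m$ enters through \eqref{basic}. For $m=2Q-1$ and $p$ near $D(m)$, the right side of the corresponding identity is about $\frac72Q^2$ instead of $2Q^2$. The main terms in Step 3 then no longer cancel, and we get no bound on the tail that is small enough for Proposition \ref{short}. For large odd $m\le2n+2$, Lemma \ref{lower} and Theorem A still place the beginning of the row between $D(m-1)$ and $D(m)$.

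The degree three enters through \eqref{lap}. For forms of degree $d\ge4$, the analogue of Lemma \ref{anti} produces negative terms that are not Casimir operators.
\end{rem}

\end{document}
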